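\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
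\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{On derived invertible functors on category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a simple complex Lie algebra of type $A$, $D$ or $E$ we classify the right exact endofunctors of the principal block $\cO_0$ whose derived functors are equivalences. Up to an exact autoequivalence, each of them is a composition of two functors, each a twisting or a shuffling functor attached to an element of the Weyl group. Equivalently, we list and count the generalized tilting modules whose endomorphism algebra is again that of the projective generator. In all types we classify those among these modules which are stable under projective functors, and we determine how an arbitrary derived autoequivalence can act on the Grothendieck group.
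\end{abstract}

\section*{Introduction}

The braid group acts in two commuting ways on the derived category of the principal block $\cO_0$ of the BGG category. One action comes from Arkhipov's twisting functors and the other from Irving's shuffling functors. These are right exact functors on $\cO_0$ itself, which become invertible after deriving. The Ringel self-duality and the Serre functor are of this kind (see \cite{BBM,MS2}). Mazorchuk and Stroppel \cite{MS1} gathered the known endofunctors attached to a simple root, compared them, and obtained from them two families of generalized tilting modules. It is natural to ask whether these constructions have missed any equivalences.

In this paper we
\begin{itemize}
\item classify, in types $A$, $D$ and $E$, all generalized tilting modules which induce a derived equivalence of $\cO_0$ with itself (Theorem~\ref{t1});
\item deduce that twisting and shuffling account for all derived invertible right exact functors in these types (Theorem~\ref{t2});
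\item solve the same problem in every type for modules stable under projective functors (Theorem~\ref{t3});
\item find, in every type, the image of the group of all derived autoequivalences in the automorphism group of the Grothendieck group (Theorem~\ref{t4}).
\end{itemize}
We do not determine the whole group of derived autoequivalences, see Question~\ref{q}.

The closest earlier classification is due to Geuenich \cite{Ge}. It identifies the tilting modules for the Auslander algebra of $\mC[X]/(X^n)$, which describes a very singular block for $\mathfrak{sl}_n$, with an interval in the braid group. Particular derived equivalences for category $\cO$ are studied in \cite{CM,Le}. We know of no earlier classification for a regular block of rank greater than one. Mutation of a single summand is of no help there, since it changes the endomorphism algebra (Remark~\ref{rmut}).

Instead we deform a tilting module and localize it in codimension one, in the manner of \cite{AJS,Fi}. This puts a label $0$, $1$ or $2$ on each edge of the Bruhat graph, and the labels determine the module. A sum formula, modelled on those in \cite{Ja,AL}, turns commutation with the Serre functor into linear equations for the labels. These equations separate a twisting part from a shuffling part. The case in which only one part is present is settled by an argument with extreme cohomologies, adapted from the study of Kleinian singularities in \cite{BT,HW}.

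Section~\ref{s1} contains the statements, and the remaining sections contain the proofs.

\section{The results}\label{s1}

\subsection{Notation and the setup}

Let $\g$ be a simple complex Lie algebra with Cartan subalgebra $\h$ and Weyl group $W$. We write $S$ for the set of simple reflections, $e$ for the identity, $w_0$ for the longest element, and $\alpha_t$ for the positive coroot of a reflection $t$. For $x\in W$ let $L(x)$, $\Delta(x)$, $P(x)$ and $I(x)$ be the simple, Verma, indecomposable projective and indecomposable injective modules in $\cO_0$ attached to the weight $x\cdot 0$. Put
\[
\cP=\bigoplus_{x\in W}P(x),\qquad A=\End_\g(\cP),\qquad \cD=D^b(\cO_0).
\]
All functors are $\mC$-linear. The following ones will be used.
\begin{itemize}
\item The indecomposable \emph{projective functors} $\theta_x$, with $\theta_x\Delta(e)\cong P(x)$. They are exact, and $\theta_x$ is biadjoint to $\theta_{x^{-1}}$.
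\item The \emph{shuffling functor} $\CC_s$, $s\in S$, the cokernel of the adjunction morphism from the identity to $\theta_s$, see \cite{Ir}.
\item The \emph{twisting functor} $\TT_s$ and its right adjoint $\GG_s$, see \cite{AS,KM}. They commute naturally with projective functors, so $\TT_s$ also commutes with shuffling functors. They fix $P(w_0)$.
\end{itemize}
Each of the families $\CC_s$, $\TT_s$, $\GG_s$ satisfies the braid relations. For a reduced expression $x=s_1\cdots s_k$ put $\TT_x=\TT_{s_1}\cdots\TT_{s_k}$ and $\CC_x=\CC_{s_k}\cdots\CC_{s_1}$. Both send $\Delta(e)$ to $\Delta(x)$. Their left derived functors are the compositions of those of the factors, and are autoequivalences of $\cD$. The inverse of $\cL\TT_s$ is $\cR\GG_s$.

A module is \emph{$s$-finite} if all its composition factors $L(y)$ satisfy $sy>y$. The functor $\TT_s$ kills such modules. We have $\cR^i\GG_s=0$ for $i>1$, and $\cR^1\GG_s$ takes the largest $s$-finite quotient \cite[Theorem~2 and Remark~1.1]{MS1}.

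\subsection{Tilting modules and derived invertible functors}

Let $\Add(M)$ denote the category of summands of finite direct sums of copies of $M$. A module $M\in\cO_0$ is a \emph{generalized tilting module} if $\Ext^{>0}_{\cO_0}(M,M)=0$ and $\cP$ has a finite coresolution by objects of $\Add(M)$. We call $M$ \emph{self-tilting} if, in addition, $\End_\g(M)$ is isomorphic to $A$ as an algebra.

For $w\in W$ consider the reflecting hyperplanes which do not separate the fundamental chamber from its image under $w$. Let $\nu_w$ be the number of chambers of this arrangement, and put $\nu=\sum_{w\in W}\nu_w$.

\begin{theorem}\label{t1}
Let $\g$ be of type $A$, $D$ or $E$. The self-tilting modules in $\cO_0$ are, up to isomorphism, exactly the modules
\[
\TT_x\TT_y\cP,\qquad \TT_x\CC_y\cP,\qquad \CC_x\CC_y\cP\qquad (x,y\in W).
\]
They form $(|W|-2)^2+2\nu-3$ isomorphism classes.
\end{theorem}

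For $\mathfrak{sl}_2$, $\mathfrak{sl}_3$ and $\mathfrak{sl}_4$ we have $\nu=3$, $19$ and $211$, which gives $3$, $51$ and $903$ modules. The cases in which $x$ or $y$ lies in $\{e,w_0\}$ are the modules of \cite[Theorems~8 and~9]{MS1}.

\begin{theorem}\label{t2}
Let $\g$ be of type $A$, $D$ or $E$, and let $\mathrm{F}$ be a right exact endofunctor of $\cO_0$. Then $\cL\mathrm{F}$ is an autoequivalence of $\cD$ if and only if $\mathrm{F}$ is isomorphic to one of
\[
\TT_x\TT_y\mathrm{E},\qquad \TT_x\CC_y\mathrm{E},\qquad \CC_x\CC_y\mathrm{E},
\]
where $x,y\in W$ and $\mathrm{E}$ is an exact autoequivalence of $\cO_0$.
\end{theorem}

Conjugation by the duality of $\cO_0$ gives the corresponding statement for left exact functors.

\begin{remark}\label{rmut}
The condition on the endomorphism algebra is needed. Suppose that $\g$ has rank at least two, and replace the summand $P(e)$ of $\cP$ by the cokernel of $\Delta(e)\to\bigoplus_{s\in S}P(s)$. This mutation of $\cP$ is a generalized tilting module. None of its summands contains $L(w_0)$ with multiplicity one, so it is not self-tilting by Theorem~\ref{t4} below.
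\end{remark}

\subsection{Results in arbitrary type}

\begin{theorem}\label{t3}
Let $\g$ be any simple Lie algebra. The self-tilting modules $M$ for which $\Add(M)$ is stable under projective functors are exactly the modules $\TT_x\TT_y\cP$, $x,y\in W$.
\end{theorem}

\begin{theorem}\label{t4}
Let $\g$ be any simple Lie algebra. The automorphisms of the Grothendieck group of $\cO_0$ induced by triangulated autoequivalences of $\cD$ are exactly the maps
\[
[\Delta(x)]\longmapsto \pm[\Delta(u\gamma(x)v)],
\]
where $u,v\in W$, $\gamma$ is an automorphism of $(W,S)$, and the sign is independent of $x$.
\end{theorem}

\begin{remark}
The Kazhdan--Lusztig polynomials are invariant under $x\mapsto x^{-1}$. It is observed in \cite[Remark~1.2]{MS1} that, for $\mathfrak{sl}_3$, no exact equivalence realizes this symmetry. By Theorem~\ref{t4}, no derived equivalence realizes it, even on the Grothendieck group, unless $\g=\mathfrak{sl}_2$.
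\end{remark}

\begin{question}\label{q}
In types $A$, $D$ and $E$, is every autoequivalence of $\cD$ a composition of shifts, of derived functors of right exact functors, and of their inverses? By Theorem~\ref{t2}, a positive answer would give generators for the group of all autoequivalences. We also leave open what replaces Theorem~\ref{t1} when there are two root lengths.
\end{question}

\section{Lattices and their labels}\label{s2}

\subsection{The deformed category}

Let $R=S(\h)$, graded with $\h$ in degree two, and let $\cZ=R\otimes_{R^W}R$. We regard $\cZ$-modules as $R$-bimodules and write their tensor product over $R$ as juxtaposition. Let $R_x$ be $R$ with the right action twisted by $x$. The scheme $\Spec\cZ$ is reduced, and its components are the $\Spec R_x$. We write $\rk_xV$ for the generic rank of a $\cZ$-module $V$ along $\Spec R_x$.

Let $B_x$ be the indecomposable self-dual Soergel bimodules. Up to shift, $B_s=R\otimes_{R^s}R$ and $B_{w_0}=\cZ$. Put $\sB=\bigoplus_xB_x$ and $\Lambda=\End_\cZ(\sB)$. We use the following facts from \cite{So1,So2,BGS}. The algebra $\Lambda$ is free over $R$, and
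\[
A\cong\mC\otimes_R\Lambda\cong\End_\cC(\mC\otimes_R\sB),\qquad\text{where }\cC=\mC\otimes_R\cZ=\End_\g(P(w_0)).
\]
Here $B_z$ corresponds to $P(z)$, tensoring with $B_z$ on the right corresponds to $\theta_z$, and
\begin{equation}\label{rank}
\rk_xB_z=(P(z):\Delta(x))=[\Delta(x):L(z)].
\end{equation}
The graded algebra $A$ is Koszul, is isomorphic to its Koszul dual $A^!$, and has centre $\cC$.

Let $\cH$ be the bounded homotopy category of Soergel bimodules. Since $A$ has finite global dimension, $\cH$ is also the bounded derived category of finitely generated graded right $\Lambda$-modules. We view such a module $N$ as a contravariant functor $B\mapsto N(B)$ on Soergel bimodules. Applying $\mC\otimes_R-$ to complexes of bimodules gives the \emph{reduction} $\cH\to\cD$, $N\mapsto\overline N$. Homomorphism spaces contain maps of all degrees, and $\simeq$ means isomorphic up to grading shifts of the indecomposable summands.

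A \emph{lattice} is a finitely generated graded $\Lambda$-module which is free over $R^W$, or equivalently over either copy of $R$. By the graded Nakayama lemma, $N\in\cH$ is a lattice if and only if $\overline N$ lies in $\cO_0$. A \emph{tilting lattice} is a lattice without higher self-extensions whose summands and their shifts generate $\cH$. Its reduction is a generalized tilting module.

Put $V(N)=N(\cZ)$. If $N$ is given as a complex of bimodules, then $V(N)$ is the cohomology of that complex. A tilting lattice $N$ has \emph{type} $(u,v)$ if $V(N)\simeq R_u\sB R_v$. We call $N$ \emph{admissible} if it has some type.

Exchanging the two actions of $R$ defines the \emph{flip} of $\cH$. It reverses tensor products, sends $B_x$ to $B_{x^{-1}}$, and preserves lattices and admissible lattices.

Let $F_s$ be the complex $R\to B_s$, with $B_s$ in cohomological degree zero. The map is injective with cokernel $R_s$, up to shift. The complexes $F_s$ are invertible and satisfy the braid relations \cite{Ro1}, so they define complexes $F_x$, $x\in W$. We have $\overline{NF_x}\cong\cL\CC_x\overline N$.

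\begin{lemma}\label{families}
The complexes $F_xF_y\sB$, $F_x\sB F_y$ and $\sB F_xF_y$ are tilting lattices of types $(xy,e)$, $(x,y)$ and $(e,xy)$. Their reductions are $\TT_x\TT_y\cP$, $\TT_x\CC_y\cP$ and $\CC_y\CC_x\cP$. These modules are self-tilting, and they do not change if the functors are replaced by their derived functors.
\end{lemma}

\begin{proof}
Modules with a Verma flag are acyclic for $\CC_y$, see \cite[Proposition~10.1]{MS1}. Hence the reductions of $F_xF_yB_z$ and $F_xB_zF_y$ are the modules $\theta_z\CC_y\Delta(x)$ and $\CC_y\theta_z\Delta(x)$. Thus the first two complexes are lattices, and so is the third by the flip. They are tilting because the $F_x$ are invertible, and their types are read off from their cohomology.

Twisting commutes with projective and shuffling functors, both before and after deriving. Together with $\TT_x\Delta(e)\cong\Delta(x)\cong\CC_x\Delta(e)$, this identifies the reductions with the images of $\cP$ under the derived compositions. These images are modules, so they agree with the underived ones by right exactness. They are self-tilting because the derived functors are equivalences.
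\end{proof}

\subsection{Localization at an edge}

An \emph{edge} is a pair $\ep=\{x,y\}\subset W$ such that $t_\ep=yx^{-1}$ is a reflection. Then $r_\ep=x^{-1}y$ is a reflection too. Edges are oriented by the Bruhat order. For $v\in W$ and a reflection $r$, put $n_v(r)=1$ if $v\alpha_r$ is negative, and $n_v(r)=0$ otherwise. The map $w\mapsto u^{-1}wv^{-1}$ reverses the orientation of $\ep$ exactly when $n_{u^{-1}}(t_\ep)+n_v(r_\ep)$ is odd.

Let $\ep=\{x<y\}$. The components $\Spec R_x$ and $\Spec R_y$ meet in a prime of $\cZ$ of height one. We denote localization at this prime by the subscript $\ep$. At every other prime of height one, $\cZ$ is regular. With $D=R_{(\alpha_{t_\ep})}$ we have
\[
\cZ_\ep=\{(a,b)\in D\times D: a\equiv b \bmod \alpha_{t_\ep}\}.
\]
This is a node. Its finitely generated torsion free modules are direct sums of copies of $\cZ_\ep$ and of the two branches $D_x$ and $D_y$. The next lemma is well known.

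\begin{lemma}\label{local}
Let $V$ be a $\cZ$-module which is free of finite rank over $R$, and let $s\in S$.
\begin{enumerate}
\item If $r_\ep\neq s$, then $V_\ep\to(VB_s)_\ep$ is split injective with cokernel $(VR_s)_\ep$, naturally in $V$.
\item If $r_\ep=s$, then $(VB_s)_\ep$ is free over $\cZ_\ep$.
\item The module $\sB_\ep$ is a sum of copies of $\cZ_\ep$ and $D_x$, and both occur.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r_\ep\ne s$, then $1\otimes\alpha_s^2$ is a unit in $\cZ_\ep$, and inverting $\alpha_s^2$ splits $R\to B_s$.

Let $r_\ep=s$. We have $VB_s=V\otimes_{\cZ'}\cZ$ with $\cZ'=R\otimes_{R^W}R^s$. The components of $\Spec\cZ'$ are copies of $\Spec R$ indexed by $W/\langle s\rangle$, and only one passes through the image of our prime. So the local ring of $\cZ'$ there is a discrete valuation ring, over which $V$ is free.

If $r_\ep\neq s$, right multiplication by $s$ preserves the orientation of $\ep$. Moreover, $e$ is the lower end of every edge containing it. By induction, (1) and (2) show that $D_y$ never occurs in a product of bimodules $B_s$. Finally, $\cZ_\ep$ occurs in $B_{w_0}$ and $D_x$ occurs in $B_x$.
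\end{proof}

Thus $\Lambda_\ep$ is Morita equivalent to $\End(\cZ_\ep\oplus D_x)$. Consider the $\Lambda_\ep$-modules
\[
Q=\Hom(-,\cZ_\ep),\qquad E_0=\Hom(-,D_x),\qquad E_1=\Hom(-,D_y),
\]
and the submodule $E_2\subset E_0$ of maps which factor through a free module. The modules $Q$ and $E_0$ are projective. Evaluating on $\cZ_\ep$ and $D_x$, we find non-split exact sequences
\begin{equation}\label{seq}
0\to E_0\to Q\to E_1\to0,\qquad 0\to E_1\to Q\to E_2\to0.
\end{equation}
In particular, $E_k$ has projective dimension $k$.

\begin{lemma}\label{four}
If $N$ is a lattice, then $N_\ep$ is a direct sum of copies of $Q$, $E_0$, $E_1$ and $E_2$. If $N$ is admissible, then exactly one of $E_0$, $E_1$, $E_2$ occurs.
\end{lemma}

\begin{proof}
Put $V=V(N)$. Since $B=\Hom_\cZ(\cZ,B)$, there is a natural map
\begin{equation}\label{emb}
N(B)\longrightarrow\Hom_\cZ(B,V).
\end{equation}
It is bijective wherever $B$ is locally free. This includes the generic points, so the map is injective. Its image contains all maps which factor through a free module. Therefore $N_\ep$ is determined by $V_\ep$ and a subspace of the stable homomorphism space $\underline{\Hom}(D_x,V_\ep)$. The latter is $\kappa^b$, where $\kappa$ is the residue field of $D$ and $b$ is the multiplicity of $D_x$ in $V_\ep$. An element of $\mathrm{GL}_b(D)$ moves any subspace to a coordinate subspace. This proves the first claim.

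By \eqref{seq}, the groups $\Ext^1(E_1,E_0)$, $\Ext^1(E_2,E_1)$ and $\Ext^2(E_2,E_0)$ are non-zero. So at most one $E_k$ occurs in a tilting lattice. If $N$ is admissible, then $V_\ep$ is not free by Lemma~\ref{local}(3), so one does occur.
\end{proof}

For an admissible lattice $N$ we define the \emph{label} $\ell_N(\ep)\in\{0,1,2\}$ as the index $k$ such that $E_k$ occurs in $N_\ep$. It is the projective dimension of $N_\ep$. It equals $1$ exactly when the upper branch $D_y$ occurs in $V(N)_\ep$. Hence, if $N$ has type $(u,v)$, then
\begin{equation}\label{parity}
\ell_N(\ep)\equiv n_{u^{-1}}(t_\ep)+n_v(r_\ep)\pmod 2.
\end{equation}

\begin{proposition}\label{labels}
Let $N$ be an admissible lattice and $V=V(N)$. Then
\begin{equation}\label{formula}
N(B)=\{f\in\Hom_\cZ(B,V): f_\ep\text{ factors through a free module whenever }\ell_N(\ep)=2\}.
\end{equation}
In particular, $\End_\Lambda(N)=\End_\cZ(V)$. If $N'$ is another admissible lattice and $\ell_N=\ell_{N'}$, then $N\simeq N'$.
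\end{proposition}

\begin{proof}
The source of \eqref{emb} is maximal Cohen--Macaulay and the target is torsion free. So all associated primes of the cokernel have height one, and membership in $N(B)$ can be tested at such primes. At the regular ones there is no condition. At an edge the condition is given by Lemma~\ref{four}. This proves \eqref{formula}. The formula shows that every endomorphism of $V$ extends uniquely to $N$.

Let $N$ and $N'$ have types $(u,v)$ and $(u',v')$ and equal labels. Put $c=u'^{-1}u$ and $d=vv'^{-1}$. By \eqref{parity}, the map $w\mapsto cwd$ preserves the orientation of every edge. Hence it fixes $e$ and preserves $S$. So $d=c^{-1}$ and $R_c\sB R_d\cong\sB$. It follows that $V(N)\simeq V(N')$, and \eqref{formula} gives $N\simeq N'$.
\end{proof}

\begin{lemma}\label{compute}
At an edge with $t_\ep=t$ and $r_\ep=r$, the lattice $F_x\sB F_y$ has label $n_{x^{-1}}(t)+n_y(r)$, and the lattice $F_xF_y\sB$ has label $n_{x^{-1}}(t)+n_{y^{-1}}(x^{-1}tx)$.
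\end{lemma}

\begin{proof}
Suppose that $N$ and $NF_s$ are admissible lattices. If $r_\ep\neq s$, then $(NF_s)_\ep$ is homotopy equivalent to $(NR_s)_\ep$ by Lemma~\ref{local}(1). Comparing projective dimensions gives $\ell_{NF_s}(\ep)=\ell_N(\ep s)$.

If $r_\ep=s$, Lemmas~\ref{local}(2) and~\ref{four} give an exact sequence
\[
0\to N_\ep\to Q^{\oplus m}\to(NF_s)_\ep\to0.
\]
It does not split, since $N_\ep\notin\Add(Q)$. Comparison with the projective covers in \eqref{seq} gives $\ell_{NF_s}(\ep)=\ell_N(\ep)+1$.

The flip gives the analogous rules for $F_sN$. All labels of $\sB$ are zero. The lemma follows by induction on the lengths of $x$ and $y$, since all intermediate complexes are admissible lattices by Lemma~\ref{families}.
\end{proof}

\section{Proof of Theorem~\ref{t4}}\label{s3}

Let $\cD_1\subset\cD$ consist of the complexes whose cohomology has no composition factor $L(w_0)$. It is the kernel of $\theta_{w_0}$, and it is both the left and the right orthogonal of the projective-injective module $P(w_0)$. Let $\mS$ be the Serre functor of $\cD$, that is, the derived Nakayama functor.

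\begin{lemma}\label{big}
Every autoequivalence $X$ of $\cD$ sends $P(w_0)$ to a shift of $P(w_0)$.
\end{lemma}

\begin{proof}
The functor $\mS$ fixes $P(w_0)$. Hence it preserves $\cD_1$ and fixes $Y=XP(w_0)$. Let $L\neq L(w_0)$ be simple. Then $H^0(\mS L)=\Hom(L,\cP)^*=0$. So $\mS$ maps $\cD_1\cap\cD^{\le0}$ into $\cD_1\cap\cD^{\le-1}$. For fixed $i$ and large $k$ we obtain
\[
\Hom(Y,L[i])\cong\Hom(Y,\mS^kL[i])=0.
\]
Thus $Y$ is a complex of copies of $P(w_0)$, that is, a perfect complex over the local algebra $\cC$. A minimal such complex with more than one term has a positive self-extension, given by a map between its extreme terms which is non-zero modulo the radical. Since $Y$ is indecomposable and has no positive self-extensions, the lemma follows.
\end{proof}

We need two standard facts about a complex $U\in\cD$ with $\Hom(U,U[i])=0$ for $i\neq0$. First, its indecomposable summands are gradable, uniquely up to shift, see \cite{Ro2}. Second, once graded, $U$ has a unique lift $N\in\cH$. The algebra $\End(N)$ is free over $R$ with reduction $\End(U)$, and $N$ is a tilting complex if $U$ is. This is the graded form of Rickard's lifting theorem \cite{Ri}. The proof is the same, and the lifting process terminates for degree reasons.

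\begin{proposition}\label{lift}
Let $X$ be an autoequivalence of $\cD$ fixing $P(w_0)$, and let $N_z\in\cH$ be the lift of $XP(z)$. There are $u,v\in W$ and an automorphism $\gamma$ of $(W,S)$ such that, for all $z$, the cohomology of the complex of bimodules $N_z$ lies in degree zero and is $\simeq R_uB_{\gamma(z)}R_v$.

In particular, every self-tilting module is the reduction of an admissible lattice, which is unique up to $\simeq$.
\end{proposition}

\begin{proof}
Put $U_z=XP(z)$, $U=\bigoplus U_z$ and $N=\bigoplus N_z$.

\emph{The gradings can be chosen so that $\End(U)\cong A$ as graded algebras.}
The functor $X$ induces an automorphism of the ungraded algebra $\cC$. So the graded $\cC$-module $Y_z=\Hom(P(w_0),U_z)$ is isomorphic, without its grading, to the twist $\varphi^*(\mC\otimes_RB_z)$ by an automorphism $\varphi$ independent of $z$. Transport by $X$ also gives $\End(U)=\End_\cC(\bigoplus Y_z)$.

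For $c\in\mC^*$ let $\tau_c$ be the automorphism of $\cC$ which multiplies $\h$ by $c$. As $c\to0$, the automorphism $\varphi_c=\tau_c\varphi\tau_c^{-1}$ tends to a graded automorphism $\varphi_0$. Both $\mC\otimes_RB_z$ and $Y_z$ are gradable, so $\varphi_c^*(\mC\otimes_RB_z)\cong Y_z$ for all $c\ne0$. Hence $\varphi_0^*(\mC\otimes_RB_z)$ is a degeneration of $Y_z$. The two modules have endomorphism algebras of equal dimension, so they lie in the same orbit. Being indecomposable and graded, they differ only by a shift. We shift each $U_z$ accordingly, and the claim follows.

\emph{The rings $\Lambda$ and $\Lambda'=\End(N)$ are isomorphic.}
Both are flat graded deformations of the Koszul algebra $A$ over $R$. By \cite[Theorem~4.1 and Remark~4.2]{BLPPW}, every such deformation is the base change of a universal one along a linear map $\psi:Z(A^!)_2^*\to\h$. Here $Z(A^!)_2$ is the degree two part of the centre of $A^!$, which has dimension $\dim\h$.

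Suppose that $\psi$ is not bijective for $\Lambda$ or for $\Lambda'$. Then the fibre of that deformation at some non-zero $\lambda\in\h^*$ is $A$, and the idempotent indexed by $w_0$ has a local corner algebra in it. But the corner algebra of this idempotent is $\cZ$ in both $\Lambda$ and $\Lambda'$, because $N_{w_0}\simeq B_{w_0}$. The fibre of $\cZ$ at $\lambda$ has $|W\lambda|>1$ points, a contradiction.

So there is a graded isomorphism $\Lambda'\cong\Lambda$ which matches the idempotents and maps $R$ onto $R$. It restricts to a graded automorphism $\phi$ of $\cZ$ preserving $R\otimes1$. The cohomology of $N_z$ is $\Hom(N_{w_0},N_z)$, in degree zero, and this is the twist of $B_z$ by $\phi$.

\emph{The form of $\phi$.}
The automorphism $\phi$ is dual to a linear map
\[
(\mu,\lambda)\mapsto(g\mu,\,g'\lambda+g''\mu)
\]
of $\h^*\oplus\h^*$ which permutes the graphs of the elements of $W$. This means $g'W+g''=Wg$. The elements of $W$ sum to zero in $\End(\h^*)$, so $g''=0$. Then $g'\in Wg$ and $g$ normalizes $W$. By Schur's lemma, $g$ is proportional to its complex conjugate. So a scalar multiple of $g$ is real, and it permutes the chambers. Therefore $g,g'\in W\gamma$ for a linear map $\gamma$ which normalizes $S$. Twisting both actions of $R$ by $\gamma$ permutes the $B_z$ by an automorphism of $(W,S)$. Twisting the two actions by elements of $W$ amounts to tensoring on both sides with bimodules $R_u$ and $R_v$. This proves the first assertion.

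A self-tilting module is $X\cP$ for some autoequivalence $X$. As $XP(w_0)$ is a module, $X$ fixes $P(w_0)$ by Lemma~\ref{big}. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
By Lemma~\ref{big}, a shift of any autoequivalence satisfies the hypothesis of Proposition~\ref{lift}. By \eqref{rank} and additivity,
\[
[XP(z)]=\sum_x\rk_x(R_uB_{\gamma(z)}R_v)\,[\Delta(x)].
\]
So $X$ acts by $[\Delta(x)]\mapsto[\Delta(u\gamma(x)v)]$. Conversely, $u$ and $v$ are realized by $\cL\TT_u$ and $\cL\CC_v$, and the sign by a shift. An automorphism of $(W,S)$ comes from a linear automorphism of $\h$, and hence from an automorphism of $A$.
\end{proof}

\section{Proof of Theorem~\ref{t3}}\label{s4}

Let $\mathbf a$ be Lusztig's function. Put
\[
J=\{z\in W:\mathbf a(zw_0)\le1\},\qquad \Theta=\bigoplus_{z\in J}\theta_z.
\]
The set $J$ is closed under inversion, so $\Theta$ is self-adjoint. We use the following known facts.
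\begin{itemize}
\item[(a)] The set $J$ is an upper set for the two-sided Kazhdan--Lusztig preorder. Hence the $B_z$, $z\in J$, span a tensor ideal, and $\Theta L(y)\neq0$ if and only if $y\in J$.
\item[(b)] For $s\in S$, the set $\{y\in J:sy>y\}$ is a single right cell. Indeed, multiplication by $w_0$ identifies it with the set of elements which have a unique reduced expression and begin with $s$, see \cite[Proposition~3.8]{Lu}.
\item[(c)] If $y$ and $y'$ lie in one right cell, then $L(y)$ is a quotient of $\theta L(y')$ for some projective functor $\theta$. Indeed, let $d$ be the Duflo involution of the cell. Then $\theta_yL(d)$ has top and socle $L(y)$, and likewise for $y'$, see \cite[Section~3]{Ma}. By adjunction we can take $\theta=\theta_y\theta_{y'^{-1}}$.
\item[(d)] The injective dimension of $P(z)$ is $2\mathbf a(zw_0)$, by the main result of \cite{Ma} and duality. So it is at most $2$ for $z\in J$.
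\end{itemize}

The next lemma is the counterpart, for $\cO_0$, of the reduction of amplitude used in \cite{BT,HW}.

\begin{lemma}\label{strip}
Let $K=\Theta Y$ with $Y\in\cD_1$. Suppose that $K\in\cD^{[-n,0]}$ with $n\ge1$, and that $\Hom(\theta K,K[-i])=0$ for all $i>0$ and all projective functors $\theta$. Then $(\cL\TT_x)^{-1}K\in\cD^{[-n+1,0]}$ for some $x\in W$.
\end{lemma}

\begin{proof}
We have $H^iK=\Theta H^iY$. By adjunction and (a), every simple submodule or quotient of $H^iK$ is indexed by an element of $J\setminus\{w_0\}$.

Suppose that $H^{-n}K\ne0$. Choose a simple submodule $L$ of it and $s\in S$ such that $L$ is $s$-finite. If $H^0K$ had an $s$-finite simple quotient, then (b) and (c) would give a projective functor $\theta$ with
\[
\Hom(\theta K,K[-n])=\Hom(\theta H^0K,H^{-n}K)\neq0,
\]
contrary to the hypothesis. So $\cR^1\GG_s(H^0K)=0$. It follows that $\cR\GG_sK\cong\Theta\,\cR\GG_sY$ satisfies all hypotheses of the lemma, and its cohomology in degree $-n$ is $\GG_sH^{-n}K$.

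Repeat this step as long as the cohomology in degree $-n$ is non-zero. We obtain simple reflections $s_1,s_2,\dots$, and we claim that every word $s_k\cdots s_1$ is reduced. Suppose that $s_k\cdots s_1$ is reduced and $s_{k+1}s_k\cdots s_1$ is not. By the braid relations, $\GG_{s_k}\cdots\GG_{s_1}H^{-n}K$ lies in the image of $\GG_{s_{k+1}}$. By adjunction it has no non-zero $s_{k+1}$-finite submodule, contrary to the choice of $s_{k+1}$. So the process stops after some number $k$ of steps, and we take $x=s_1\cdots s_k$.
\end{proof}

\begin{proposition}\label{common}
Let $M$ be a generalized tilting module such that $\Add(M)$ is stable under projective functors. Then there are $x,y\in W$ with $\TT_x\TT_yP(z)\in\Add(M)$ for all $z\in J$.
\end{proposition}

\begin{proof}
The category $\cB=\{Y\in\cD:\Hom(M,Y[i])=0\text{ for }i\ne0\}$ is the heart of a bounded t-structure, and is equivalent to the module category of $\End(M)$. By adjunction, projective functors are exact for this t-structure. The projective-injective module $P(w_0)$ lies in $\Add(M)$. So $\cD_1$ is closed under taking cohomology with respect to $\cB$, and $\cB\cap\cD_1$ is a Serre subcategory of $\cB$.

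Let $Y_0$ be the direct sum of the simple objects of $\cB\cap\cD_1$, and put $K=\Theta Y_0$. Objects of $\cB$ have finite resolutions by $\Add(M)$, so $\cB\subset\cD^{\le0}$. By (d), the cohomology of $P(z)$, $z\in J$, with respect to $\cB$ vanishes in degrees above $2$. Hence $\Hom(P(z),Y_0[-i])=0$ for $i>2$. By (a) we get $K\in\cD^{[-2,0]}$. All objects $\theta K$ lie in $\cB$, so there are no negative extensions between them.

Apply Lemma~\ref{strip} twice. We obtain $x,y\in W$ such that $\Phi=(\cL\TT_x\cL\TT_y)^{-1}$ sends $K$ into $\cO_0$. The heart $\cB'=\Phi\cB$ is stable under projective functors and has the projective object $P(w_0)$. By induction on the length,
\[
\Theta(\cB'\cap\cD_1)\subset\cO_0.
\]
Now let $Y\in\cO_0\cap\cD_1$. By this inclusion, the cohomology objects of $\Theta Y$ with respect to $\cB'$ lie in $\cO_0$. So they are also its usual cohomology objects, and they vanish outside degree zero. Thus
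\[
\Theta(\cO_0\cap\cD_1)\subset\cB'.
\]

Let $Y\in\cB'$ be arbitrary. Since $P(w_0)$ is projective in $\cB'$, we have $H^iY\in\cD_1$ for $i\ne0$. Hence $H^i(\Theta Y)\in\cB'$ for $i\neq0$. If the highest non-zero cohomology of $\Theta Y$ were in a degree $i>0$, then the map $\Theta Y\to H^i(\Theta Y)[-i]$ would be a non-zero negative extension between objects of $\cB'$. The lowest cohomology is treated in the same way. So $\Theta Y\in\cO_0$, and
\[
\Hom(\Theta\Delta(e),Y[i])=\Hom(\Delta(e),\Theta Y[i])=0\qquad(i\ne0).
\]
Therefore $\Theta\Delta(e)=\bigoplus_{z\in J}P(z)$ is a projective object of $\cB'$, that is, it lies in $\Add(\Phi M)$. It remains to apply $\Phi^{-1}$ and Lemma~\ref{families}.
\end{proof}

\begin{proposition}\label{onesided}
Let $N$ be an admissible lattice such that $\Add(\overline N)$ is stable under projective functors. Then $N\simeq F_xF_y\sB$ for some $x,y\in W$.
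\end{proposition}

\begin{proof}
By Proposition~\ref{common} and the uniqueness of lifts, there are $x,y$ such that $F_xF_yB_z$ is, up to shift, a summand of $N$ for every $z\in J$.

We claim that at every edge some $B_z$, $z\in J$, is not free. By (a), the linear span of the functions $w\mapsto\rk_wB_z$, $z\in J$, is stable under right translations. Given a reflection $t$, choose $s\in S$ with $s\le t$. Then $sw_0\in J$, and $B_{sw_0}$ has positive rank at $tw_0$ and rank zero at $w_0$. So the span separates $w$ from $tw$ for every $w$, and the claim follows.

Consequently, at every edge one of the common summands $F_xF_yB_z$ of $N$ and $F_xF_y\sB$ contains some $E_k$. By Lemma~\ref{four} the two lattices have the same labels, and Proposition~\ref{labels} applies.
\end{proof}

Theorem~\ref{t3} follows from Propositions~\ref{lift} and~\ref{onesided}, Lemma~\ref{families}, and the fact that twisting functors commute with projective functors.

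\section{Proof of Theorem~\ref{t1}}\label{s5}

\subsection{A sum formula}

Let $\mathcal K$ be the Grothendieck group of graded $A$-modules, a free module over $\mathbb Z[q,q^{-1}]$. Its specialization at $q=1$ has the basis $[\Delta(x)]$, $x\in W$. A function $\delta$ on the set of edges defines on this specialization the weighted Laplacian
\[
\sL_\delta[\Delta(x)]=\sum_{y}\delta(\{x,y\})\big([\Delta(x)]-[\Delta(y)]\big),
\]
where $y$ runs over the neighbours of $x$. We write $\sL_1$ when $\delta$ is constantly $1$.

Let $N$ be a tilting lattice of type $(u,v)$. By Proposition~\ref{labels} we can write $N=\bigoplus_zN_z$ and shift the summands so that $V(N_z)$ is $V_z=R_uB_zR_v$ as a graded module. Let $\phi_N$ be the automorphism of $\mathcal K$ with $\phi_N[P(z)]=[\overline{N_z}]$.

\begin{lemma}\label{sum}
Let $N$ and $N'$ be tilting lattices of the same type $(u,v)$. Put $\delta=(\ell_N-\ell_{N'})/2$, which is integer valued by \eqref{parity}. Then
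\[
\phi_N\phi_{N'}^{-1}\equiv1-(1-q^2)\sL_\delta\pmod{(q-1)^2}.
\]
\end{lemma}

\begin{proof}
The graded multiplicity of $L(w)$ in $\overline{N_z}$ is the Hilbert series of $N_z(B_w)$ multiplied by $(1-q^2)^{\dim\h}$. Both $N_z(B_w)$ and $N'_z(B_w)$ are submodules of $H=\Hom_\cZ(B_w,V_z)$.

For $\ep=\{x<y\}$ write $m_\ep=\rk_x-\rk_y$. By \eqref{formula}, the quotient $H/N_z(B_w)$ is torsion, and in codimension one it is supported on the edges with $\ell_N(\ep)=2$. At such an edge it is the stable homomorphism space from $(B_w)_\ep$ to $(V_z)_\ep$, which has length $m_\ep(B_w)m_\ep(V_z)$. Each edge corresponds to a linear subspace. So the Hilbert series of $H/N_z(B_w)$, multiplied by $(1-q^2)^{\dim\h}$, is congruent to
\[
(1-q^2)\sum_{\ell_N(\ep)=2}m_\ep(B_w)\,m_\ep(V_z)\pmod{(q-1)^2}.
\]
The same holds for $N'$. By \eqref{rank}, $m_\ep(B_w)$ is the coefficient of $[L(w)]$ in $[\Delta(x)]-[\Delta(y)]$. Subtracting the two formulas, we get
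\[
[\overline{N_z}]-[\overline{N'_z}]\equiv-(1-q^2)\sum_{\ep=\{x<y\}}\delta(\ep)\,m_\ep(V_z)\big([\Delta(x)]-[\Delta(y)]\big).
\]
At $q=1$ we have $[\overline{N'_z}]=\sum_x\rk_x(V_z)[\Delta(x)]$. So the sum on the right is $\sL_\delta[\overline{N'_z}]$.
\end{proof}

By a \emph{dihedral parabolic} we mean a conjugate of a standard parabolic subgroup of rank two. We abbreviate $\delta(\{x,tx\})$ to $\delta(x,t)$.

\begin{lemma}\label{magic}
Let $\delta$ be as in Lemma~\ref{sum}, and let $W'$ be a dihedral parabolic. Then the sum of $\delta(x,t)$ over the reflections $t\in W'$ depends only on the coset $W'x$.
\end{lemma}

\begin{proof}
By Proposition~\ref{labels}, $\Hom(N_z,N_{z'})\cong\Hom_\cZ(B_z,B_{z'})$ as graded spaces. As $N$ has no higher self-extensions, $\phi_N$ preserves the graded Euler form on $\mathcal K$. The Serre operator $\sigma:[P(z)]\mapsto[I(z)]$ is determined by this form. So it commutes with $\phi_N$, and likewise with $\phi_{N'}$.

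The lattice $N''=F_{w_0}F_{w_0}\sB$ has type $(e,e)$, and all its labels are $2$ by Lemma~\ref{compute}. Its reduction is the injective cogenerator \cite[Theorem~8]{MS1}. Since $\cC$ is a graded Frobenius algebra, the $\cC$-module
\[
\Hom(P(w_0),I(z))=\Hom(P(z),P(w_0))^*
\]
is $\mC\otimes_RB_z$ up to a shift independent of $z$. Hence $\phi_{N''}$ equals $\sigma$ up to a power of $q$. Lemma~\ref{sum}, applied to $N''$ and $\sB$, gives $\phi_{N''}\equiv1-(1-q^2)\sL_1$ modulo $(q-1)^2$.

The operators $\phi_N\phi_{N'}^{-1}$ and $\phi_{N''}$ commute. The coefficient of $(q-1)^2$ in their commutator gives
\[
\sL_\delta\sL_1=\sL_1\sL_\delta.
\]
Let $x'=wx$, where $w\in W'$ is a non-trivial rotation. The vertices $x$ and $x'$ are not adjacent. If $w$ is a product of two reflections, then both fix the fixed space of $w$, and so both lie in $W'$. Thus the common neighbours of $x$ and $x'$ are exactly the elements of $W'x$ whose length has the opposite parity to that of $x$. Comparing the $(x,x')$-entries of the two products, we obtain
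\[
\sum_{t\in W'}\delta(x,t)=\sum_{t\in W'}\delta(x',t).
\]
So the sum is constant on the even elements of the coset, and constant on the odd ones. Adding up $\delta$ over all edges inside the coset shows that the two constants agree.
\end{proof}

\subsection{Separating twisting from shuffling}

From now on $\g$ is of type $A$, $D$ or $E$. All reflections are then conjugate, so every pair of reflections occurs as $(t_\ep,r_\ep)$.

\begin{proposition}\label{split}
For every admissible lattice $N$ there are integer valued functions $a$ and $b$ on the set of reflections such that $\ell_N(\ep)=a(t_\ep)+b(r_\ep)$ for all edges $\ep$.
\end{proposition}

\begin{proof}
Let $N$ have type $(u,v)$, and take $N'=F_u\sB F_v$. By Lemma~\ref{compute} it suffices to write $\delta=(\ell_N-\ell_{N'})/2$ in the required form.

Two distinct commuting reflections $t$ and $t'$ generate a dihedral parabolic. Comparing $x$ with $t'x$ in Lemma~\ref{magic} gives $\delta(x,t)=\delta(t'x,t)$. Trivially $\delta(x,t)=\delta(tx,t)$. The stabilizer of a root is generated by reflections, so the centralizer of $t$ is generated by the reflections which commute with $t$, including $t$ itself. It follows that $\delta(\ep)=f(t_\ep,r_\ep)$ for some function $f$.

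Let $t_1,t_2$ be non-commuting reflections, and let $r_1,r_2$ be non-commuting reflections. Each pair generates a dihedral parabolic of type $A_2$. Let $t_3$ and $r_3$ be the remaining reflections in these two subgroups. All parabolic subgroups of type $A_2$ are conjugate, because two adjacent edges of the Dynkin diagram are conjugate inside a subgroup of type $A_3$. So there is $x$ with $x^{-1}\langle t_1,t_2\rangle x=\langle r_1,r_2\rangle$. As $x$ runs over its coset for $\langle t_1,t_2\rangle$, conjugation by $x$ gives all six bijections between the two triples of reflections. By Lemma~\ref{magic}, the sum $\sum_if(t_i,r_{\pi(i)})$ is independent of the permutation $\pi$. Hence
\[
f(t_1,r_1)-f(t_2,r_1)=f(t_1,r_2)-f(t_2,r_2).
\]
Any two reflections are joined by a chain in which consecutive members do not commute. So $f(t,r)-f(t',r)$ is independent of $r$ for all $t$ and $t'$, as required.
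\end{proof}

\begin{lemma}\label{stable}
Let $N$ be an admissible lattice with $\ell_N(\ep)=a(t_\ep)$ for some function $a$. Then $\Add(\overline N)$ is stable under projective functors.
\end{lemma}

\begin{proof}
Let $N$ have type $(u,v)$. By \eqref{parity} the function $n_v$ is constant, so $v\in\{e,w_0\}$. Since $\sB R_{w_0}\cong R_{w_0}\sB$, we may assume that $v=e$. Then $V=V(N)$ satisfies $VB_s\in\Add(V)$, up to shifts, for all $s\in S$.

For a graded $\cZ$-module $Y$, let $N_Y(B)$ consist of the maps $B\to Y$ which factor through a free $\cZ$-module after localizing the left copy of $R$ at $(\alpha_t)$, for each $t$ with $a(t)=2$. The primes of $\cZ$ above $(\alpha_t)$ are the edges with $t_\ep=t$. So $N=N_V$ by \eqref{formula}.

The adjunction $\Hom_\cZ(BB_s,V)\cong\Hom_\cZ(B,VB_s)$ is linear for the left copy of $R$. Since $\cZ B_s$ is free, it matches the maps which factor through free modules on the two sides. Therefore $NB_s\cong N_{VB_s}$. As $N_Y$ is additive in $Y$, the lattice $NB_s$ lies in $\Add(N)$ up to shifts. Reduction gives $\theta_s\overline N\in\Add(\overline N)$.
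\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The listed modules are self-tilting by Lemma~\ref{families}. Conversely, by Proposition~\ref{lift} a self-tilting module is the reduction of a tilting lattice $N$ of some type $(u,v)$. Write $\ell_N(\ep)=a(t_\ep)+b(r_\ep)$ as in Proposition~\ref{split}.

\emph{The function $b$ is constant.} Lemma~\ref{stable} and Proposition~\ref{onesided} give $N\simeq F_xF_y\sB$.

\emph{The function $a$ is constant.} The previous case applies to the flip of $N$, so $N\simeq\sB F_xF_y$.

\emph{Neither function is constant.} Normalize so that $\min b=0$. Then $a\ge0$ and $\max a+\max b\le2$. So both functions take exactly the values $0$ and $1$. By \eqref{parity}, the differences $a-n_{u^{-1}}$ and $b-n_v$ are congruent modulo $2$ to one and the same constant. If it is even, then $a=n_{u^{-1}}$ and $b=n_v$. If it is odd, then $a=n_{(uw_0)^{-1}}$ and $b=n_{w_0v}$. By Lemma~\ref{compute} and Proposition~\ref{labels}, we get $N\simeq F_u\sB F_v$ or $N\simeq F_{uw_0}\sB F_{w_0v}$.

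In each case Lemma~\ref{families} identifies $\overline N$ with a module from the list.

\emph{The number of modules.} By Propositions~\ref{labels} and~\ref{lift}, we have to count label functions. The third case gives one function for each pair of elements of $W\setminus\{e,w_0\}$. In the first case put $w=xy$. By Lemma~\ref{compute}, the label is $1$ if the hyperplane of $t_\ep$ separates the fundamental chamber from its image under $w$, and it is $2n_{x^{-1}}(t_\ep)$ otherwise. So the label function records exactly $w$ and one of the $\nu_w$ chambers of the arrangement attached to $w$. This gives $\nu$ functions, and the second case gives as many. The two cases share only the three constant functions. The total is $(|W|-2)^2+2\nu-3$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s6}

Let $\mathrm F'$ be one of the functors $\TT_x\TT_y$, $\TT_x\CC_y$, $\CC_x\CC_y$. By Lemma~\ref{families}, the composition of the derived functors of its two factors sends projective modules to modules. So this composition is $\cL\mathrm F'$, which is therefore an equivalence. This proves that the condition is sufficient.

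Conversely, let $\cL\mathrm F$ be an equivalence. Then $\mathrm F\cP=\cL\mathrm F\cP$ is self-tilting. By Theorem~\ref{t1}, $\mathrm F\cP\cong\mathrm F'\cP$ for some $\mathrm F'$ as above. Both $\mathrm F$ and $\mathrm F'$ restrict to equivalences from $\Add(\cP)$ to $\Add(\mathrm F\cP)$. Hence they differ on $\Add(\cP)$ by an autoequivalence of $\Add(\cP)$, which extends to an exact autoequivalence $\mathrm E$ of $\cO_0$. The right exact functors $\mathrm F$ and $\mathrm F'\mathrm E$ are isomorphic on projective modules, and so they are isomorphic. \qed

\end{document}
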